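\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{An elementary proof of the enriched B\'ezout Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKean's enriched B\'ezout Theorem says that, under a parity condition on the degrees, the trace forms of the Jacobian at the points of a transverse intersection of $n$ hypersurfaces in $\mb{P}^n$ add up to a multiple of the hyperbolic form. We prove this by writing down a totally isotropic subspace of half the dimension. The proof uses one determinant and the Hilbert series of a complete intersection, and it is the same over every field. It needs no Euler classes, homotopy invariance, duality theory, or residues.
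\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of McKean's arithmetic refinement~\cite{McK21} of the following classical result (see e.g.~\cite[Proposition 8.4]{Ful98}).

\begin{thm}[B\'ezout]\label{thm:bezout}
Over an algebraically closed field, $n$ hypersurfaces of degrees $d_1,\ldots,d_n$ that meet transversely in $\mb{P}^n$ have exactly $d_1\cdots d_n$ common points.
\end{thm}

Over a general field $k$, the number of rational intersection points depends on the hypersurfaces. McKean obtains an invariant count by weighting each closed point with a bilinear form. To describe the weights, let $f_1,\ldots,f_n\in k[x_0,\ldots,x_n]$ be the equations of the hypersurfaces, and let $p$ be a closed point of their intersection. Choose an index $\ell$ with $x_\ell(p)\neq0$, let $v_p\in k(p)^{n+1}$ be the coordinate vector of $p$ whose entry of index $\ell$ is $1$, and set
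\begin{equation}\label{eq:J}
J(p)=(-1)^\ell\det\Big(\frac{\partial f_i}{\partial x_j}(v_p)\Big)_{1\leq i\leq n,\ j\neq\ell}.
\end{equation}
This is the signed volume spanned by the gradients, as defined in~\cite[Section 5.2]{McK21}; there the sign $(-1)^\ell$ is built into the affine charts. The intersection is \emph{transverse} at $p$ exactly when $J(p)\neq0$.

\begin{thm}[{McKean~\cite[Theorem 1.2]{McK21}}]\label{thm:main}
Let $k$ be a field, and let $f_1,\ldots,f_n$ be homogeneous polynomials of positive degrees $d_1,\ldots,d_n$ whose hypersurfaces meet transversely in $\mb{P}^n_k$. If $\sum_{i=1}^n d_i\equiv n+1\pmod 2$, then
\begin{equation}\label{eq:main}
\sum_p\Tr_{k(p)/k}\langle J(p)\rangle=\frac{d_1\cdots d_n}{2}\cdot\mb{H}
\end{equation}
in the Grothendieck--Witt group $\GW(k)$. Here $p$ runs over the closed points of the intersection, and $\mb{H}=\langle1\rangle+\langle-1\rangle$.
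\end{thm}

Our approach is to find a subspace of half the dimension on which the left side of Equation~\ref{eq:main} vanishes. The parity condition says that $\sum_i(d_i-1)=2m+1$ for an integer $m\geq0$. We take the space $W$ of linear relations satisfied by the values of degree $m$ forms at the intersection points. A count of monomials shows that $W$ is large enough. To see that $W$ is totally isotropic, we write the diagonal matrix of Jacobians as the table of values of a polynomial $B(x,y)$ of degree $2m+1$, the B\'ezoutian. Each monomial of $B$ has degree at most $m$ in $x$ or in $y$, so any pair of relations kills it.

Besides Theorem~\ref{thm:bezout} and basic facts about separable extensions, we quote only Macaulay's theorem that $f_1,\ldots,f_n$ is a regular sequence. Finite fields, characteristic $2$, and points at infinity require no separate treatment.

The paper is organized as follows. Section~\ref{sec:notation} fixes notation and recalls how to recognize a multiple of $\mb{H}$. Section~\ref{sec:bezoutian} constructs $B$, and Section~\ref{sec:isotropic} proves Theorem~\ref{thm:main}. In Section~\ref{sec:examples}, we compute $W$ in two examples.

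\subsection{Related work}
The proof in~\cite{McK21}, where $k$ is assumed perfect, orients the bundle $\bigoplus_i\mathcal{O}(d_i)$, identifies the left side of Equation~\ref{eq:main} with an Euler number of Kass and Wickelgren~\cite{KW21}, and evaluates that number on the section $(x_1^{d_1},\ldots,x_n^{d_n})$. The last step can be replaced by a vanishing theorem for bundles with a summand of odd rank~\cite{Lev20,SW21}. Both arguments rest on the independence of the Euler number from the section. Bachmann and Wickelgren~\cite[Theorem 1.1]{BW23} prove this independence using coherent duality and a spectral sequence for the Koszul complex. Their theorem holds over all fields, so the case of imperfect $k$ is also known. Jaramillo Puentes and Pauli~\cite{JP22} give a tropical proof under restrictions on the characteristic. See~\cite{Pau26} for a recent account of these methods.

The argument closest to ours is Khovanskii's estimate for the index of a real polynomial vector field~\cite{Kho79}, which builds on work of Petrovskii and Oleinik~\cite{PO49}. There the Euler--Jacobi formula shows that polynomials of low degree are isotropic for the form weighted by $1/J$. The ideas of cutting at half the degree of the Jacobian and of counting lattice points in a box come from these papers. The Euler--Jacobi formula is used similarly to compute duals of evaluation codes~\cite{CS13}. We work with the annihilator of the low degree polynomials instead. As a result, we need neither the Euler--Jacobi formula (which follows from our proof, see Remark~\ref{rem:EJ}) nor the fact that $f_1,\ldots,f_n$ generate the full ideal of the intersection points.

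The B\'ezoutian and its values at pairs of zeros are classical, going back to Kronecker's work on interpolation and Jacobi's formula~\cite{Kro65}. Its connection with trace forms and $\mb{A}^1$-degrees is developed in~\cite{SS75,BCRS96,BMP23}. For $n=1$, our argument amounts to the familiar fact that the coefficient matrix of $(f(x)-f(y))/(x-y)$ is anti-triangular. What is new here, to our knowledge, is the direct deduction of Theorem~\ref{thm:main} from the degree of the B\'ezoutian.

\section{Notation and conventions}\label{sec:notation}
We keep the hypotheses of Theorem~\ref{thm:main} and write
\[D=d_1\cdots d_n,\qquad 2m+1=\sum_{i=1}^n(d_i-1),\qquad S=k[x_0,\ldots,x_n],\qquad I=(f_1,\ldots,f_n).\]
Subscripts on $S$ and $S/I$ denote graded pieces. Let $K$ be an algebraic closure of $k$.

\subsection{The trace form}
By the Jacobian criterion, the intersection is smooth of dimension $0$. It therefore has finitely many points $p$, and each $k(p)/k$ is finite and separable. Let
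\[A=\prod_p k(p),\qquad X=\{\sigma(v_p): p\text{ a point},\ \sigma:k(p)\to K\text{ a $k$-embedding}\}\subset K^{n+1}.\]
The set $X$ contains exactly one coordinate vector for each intersection point in $\mb{P}^n(K)$, so $\dim_kA=|X|=D$ by Theorem~\ref{thm:bezout}.

We regard $a=(a_p)\in A$ as a function on $X$ by setting $a(\sigma(v_p))=\sigma(a_p)$. Then $\Tr_{A/k}(a)=\sum_{v\in X}a(v)$. A polynomial $g\in S$ gives the element $(g(v_p))$ of $A$, whose value at $v\in X$ is $g(v)$. The Jacobians give a unit $J=(J(p))$ of $A$. By definition, the left side of Equation~\ref{eq:main} is the class of the non-degenerate symmetric bilinear form
\begin{equation}\label{eq:beta}
\beta:A\times A\to k,\qquad\beta(a,b)=\Tr_{A/k}(Jab)=\sum_{v\in X}J(v)a(v)b(v).
\end{equation}

\subsection{Grothendieck--Witt groups}
Elements of $\GW(k)$ are formal differences of isometry classes of non-degenerate symmetric bilinear forms, added by orthogonal sum. The symbol $\langle t\rangle$ denotes the form with Gram matrix $(t)$. A subspace $W$ is \emph{totally isotropic} if the form vanishes on $W\times W$. The next lemma is standard (cf.~\cite[Chapter I]{MH73}); we include a proof valid in all characteristics.

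\begin{lem}\label{lem:hyperbolic}
If a non-degenerate symmetric bilinear form $\gamma$ of rank $2r$ has a totally isotropic subspace $W$ of dimension at least $r$, then $\gamma=r\cdot\mb{H}$ in $\GW(k)$.
\end{lem}
\begin{proof}
Suppose $r>0$. Choose $0\neq e\in W$ and a vector $e'$ with $\gamma(e,e')=1$. These span a plane with Gram matrix $P_c=\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$ for some $c\in k$. The plane is non-degenerate, so it splits off. Its orthogonal complement meets $W$ in $\{w\in W:\gamma(w,e')=0\}$, which has dimension at least $r-1$. By induction, it suffices to show that $P_c=\mb{H}$ in $\GW(k)$.

If $c=1$, the basis $e',e'-e$ gives $P_1=\langle1\rangle+\langle-1\rangle$. Otherwise, put $t=1-c$ and adjoin to the plane an orthogonal vector $z$ whose product with itself is $t$. The basis $e,\ e'+z,\ z-te$ gives $P_c+\langle t\rangle=P_1+\langle t\rangle$, and we cancel $\langle t\rangle$.
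\end{proof}

\section{The B\'ezoutian}\label{sec:bezoutian}
In this section, we interpolate the weights in Equation~\ref{eq:beta} by a polynomial in two sets of variables $x=(x_0,\ldots,x_n)$ and $y=(y_0,\ldots,y_n)$. Since $K$ is infinite, there is a linear form $\lambda\in K[x]$ that vanishes nowhere on $X$. It need not be defined over $k$. For $v\in X$, write $\bar v=v/\lambda(v)$.

\begin{lem}\label{lem:bezoutian}
There is a homogeneous polynomial $B\in K[x,y]$ of total degree $2m+1$ such that, for all $u,v\in X$,
\[B(\bar u,\bar v)=\begin{cases}J(v)/\lambda(v)^{2m}&u=v,\\0&u\neq v.\end{cases}\]
\end{lem}
\begin{proof}
Put $f_0=\lambda$ and $d_0=1$. Each $f_i(x)-f_i(y)$ lies in the ideal generated by the differences $x_j-y_j$, so we can write
\begin{equation}\label{eq:differences}
f_i(x)-f_i(y)=\sum_{j=0}^nM_{ij}(x,y)(x_j-y_j)\qquad(0\leq i\leq n)
\end{equation}
with $M_{ij}$ homogeneous of degree $d_i-1$. Then $B=\det M$ is homogeneous of degree $2m+1$.

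The map $(f_0,\ldots,f_n)$ takes the value $(1,0,\ldots,0)$ at both $\bar u$ and $\bar v$. If $u\neq v$, it follows that the matrix $M(\bar u,\bar v)$ kills the non-zero vector $\bar u-\bar v$. Hence $B(\bar u,\bar v)=0$.

Differentiating Equation~\ref{eq:differences} with respect to $x_j$ and setting $x=y=v$ gives $M_{ij}(v,v)=\frac{\partial f_i}{\partial x_j}(v)$. By Euler's identity for homogeneous polynomials,
\[M(v,v)\,v=(d_0f_0(v),\ldots,d_nf_n(v))^T=(\lambda(v),0,\ldots,0)^T.\]
Let $\ell$ be the index used in Equation~\ref{eq:J} to define $J(v)$. The entry of $v$ of index $\ell$ is $1$, so replacing column $\ell$ of $M(v,v)$ by $M(v,v)\,v$ does not change the determinant. Expanding along this column gives $B(v,v)=\lambda(v)J(v)$. Dividing by $\lambda(v)^{2m+1}$ gives the stated value of $B(\bar v,\bar v)$.
\end{proof}

\section{A totally isotropic subspace}\label{sec:isotropic}
We now check the hypotheses of Lemma~\ref{lem:hyperbolic} for the form $\beta$ and the $k$-subspace
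\[W=\{a\in A:\Tr_{A/k}(ag)=0\text{ for all }g\in S_m\}.\]

\begin{prop}\label{prop:dimension}
The dimension of $W$ is at least $D/2$.
\end{prop}
\begin{proof}
Elements of $I$ map to zero in $A$, so $W$ is the kernel of a linear map from $A$ to the dual of $(S/I)_m$. It suffices to show that $\dim_k(S/I)_m=D/2$.

By Macaulay's theorem, $n$ forms of positive degree with finitely many common zeros in $\mb{P}^n$ are a regular sequence in $S$ (see~\cite[Theorems 17.4 and 17.7]{Mat86}). Taking the quotient by a non-zero-divisor of degree $d$ multiplies a Hilbert series by $1-t^d$, so
\[\sum_{j\geq0}\dim_k(S/I)_j\,t^j=\frac{\prod_{i=1}^n(1-t^{d_i})}{(1-t)^{n+1}}=\frac1{1-t}\prod_{i=1}^n(1+t+\cdots+t^{d_i-1}).\]
Thus $\dim_k(S/I)_m$ counts the integer tuples $(e_1,\ldots,e_n)$ with $0\leq e_i\leq d_i-1$ whose sum is at most $m$. The reflection $e_i\mapsto d_i-1-e_i$ replaces a sum $s$ by $2m+1-s$, so it exchanges these tuples with those whose sum is at least $m+1$. They therefore make up exactly half of the $D$ tuples in the box.
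\end{proof}

\begin{prop}\label{prop:isotropic}
If $a,b\in W$, then $\beta(a,b)=0$.
\end{prop}
\begin{proof}
The relation $\sum_{v\in X}a(v)G(v)=0$ holds for all monomials $G$ of degree $m$, and hence for all forms $G\in K[x]$ of degree $m$. The same is true of $b$. By Equation~\ref{eq:beta} and Lemma~\ref{lem:bezoutian},
\[\beta(a,b)=\sum_{u,v\in X}a(u)\lambda(u)^m\cdot b(v)\lambda(v)^m\cdot B(\bar u,\bar v).\]
Expand $B$ into monomials $g(x)h(y)$, where $\deg g+\deg h=2m+1$. This writes $\beta(a,b)$ as a linear combination of the products
\[\Big(\sum_{u\in X}a(u)\lambda(u)^mg(\bar u)\Big)\Big(\sum_{v\in X}b(v)\lambda(v)^mh(\bar v)\Big).\]
If $\deg g\leq m$, then $\lambda(u)^mg(\bar u)$ is the value at $u$ of the degree $m$ form $\lambda^{m-\deg g}g$, so the first factor is zero. Otherwise $\deg h\leq m$, and the second factor is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
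The form $\beta$ is non-degenerate of rank $D$. By Propositions~\ref{prop:dimension} and~\ref{prop:isotropic}, it has a totally isotropic subspace of dimension at least $D/2$. Lemma~\ref{lem:hyperbolic} gives $\beta=\frac D2\cdot\mb{H}$.
\end{proof}

\begin{rem}\label{rem:EJ}
Being totally isotropic of at least half the dimension, $W$ is its own orthogonal complement for $\beta$. For $g\in S_m$, the element $g/J$ is orthogonal to $W$ by the definition of $W$, so it lies in $W$. Hence $\Tr_{A/k}(gh/J)=\beta(g/J,h/J)=0$ for all $g,h\in S_m$. Since such products span $S_{2m}$, we recover the Euler--Jacobi formula in this setting: $\sum_{v\in X}G(v)/J(v)=0$ for all $G\in S_{2m}$.
\end{rem}

\section{Examples over specific fields}\label{sec:examples}
We close by computing $W$ for the conic and cubic of~\cite[Section 6.2]{McK21}, and for an intersection in which $\lambda$ cannot be chosen over $k$.

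\begin{ex}
Let $k=\mb{Q}$, $f_1=x_0^2x_2-x_1^3$, and $f_2=x_1^2+x_2^2-2x_0^2$, so that $m=1$. The intersection points have coordinates $(1,t,t^3)$, where $t$ is a root of $P(t)=t^6+t^2-2$. Thus $A=\mb{Q}[t]/(P)$ and $J=-6t^5-2t=-P'(t)$. By Remark~\ref{rem:EJ}, the space $W$ has basis $1/J,\ t/J,\ t^3/J$. One can confirm that $W$ is totally isotropic from the classical identities $\Tr_{A/\mb{Q}}(t^j/P'(t))=0$ for $0\leq j\leq4$ and the relation $t^6=2-t^2$. Hence $\beta=3\cdot\mb{H}$.
\end{ex}

\begin{ex}
Let $k=\mb{F}_3$, $n=1$, and $f_1=x_0x_1^3-x_0^3x_1$, so that again $m=1$. Every rational point of $\mb{P}^1$ is a zero of $f_1$, and we may take $X=\{(1,0),(1,1),(1,-1),(0,1)\}$. Equation~\ref{eq:J} gives $J=-1$ at all four points, so $\beta$ is the negative of the dot product on $A=\mb{F}_3^4$. The space $W$ has basis $(1,1,1,0),\ (0,1,-1,1)$, and all dot products of these vectors vanish modulo $3$. Hence $\beta=2\cdot\mb{H}$.
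\end{ex}

\end{document}
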